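# Fast equilibration of the Abelian Manna Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sandpile has to be brought to stationarity before it can be measured. For the Abelian Manna Model on a $d$-dimensional cube of side $L$, the published methods that come with a guarantee take $O(L^{d+2})$ topplings. It is proved here that $O(L^{d+3/2+\varepsilon})$ operations suffice, in every dimension and for every $\varepsilon>0$, with an error in total variation of at most $\exp(-L^c)$. No scaling assumption is made, and the stationary density need not be known. The first section introduces the model and the results. The second bounds the fluctuations of the stationary state. The third turns that bound into an algorithm, which also produces independent starting points for successive chunks of a simulation.

## 1 Introduction

The techniques reviewed by Pruessner (2013) make the individual toppling cheap. They leave open how many topplings must pass before measurements can begin, and how many separate two independent samples. Both are usually decided by inspecting the data and adding a safety margin. At stationarity, a grain added in the bulk causes on average of order $L^2$ topplings, so a margin of order $L^d$ grains costs of order $L^{d+2}$.

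The rigorous results lead to the same cost. Campailla and Forien (2026), extending Levine and Liang (2021), showed that a stationary configuration is obtained exactly by relaxing a full lattice with random parities. All surplus grains then have to diffuse to the boundary. This takes of order $L^{d+2}$ moves unless the stationary density is unity; numerically it is about $0.95$ for $d=1$ and $0.72$ for $d=2$ (Huynh et al., 2011). In one dimension, Campailla et al. (2026) proved that the mixing time is of order $L$ additions. For the related Activated Random Walk on an interval, Johnson et al. (2026) proved that a stationary state is forgotten after $o(L)$ additions, and left a power-law improvement open.

Two earlier ideas for shortening such computations are relevant. Grassberger et al. (2016) found numerically that transients of the Oslo Model become short when it is started from a regular configuration of nearly the right density. Friedrich and Levine (2013) accelerated growth models by predicting most of the moves in advance. The method below is in the spirit of both. What is new is the proof that it reaches stationarity, with a saving of almost $L^{1/2}$ in every dimension.

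### 1.1 The Abelian Manna Model

The model (Manna, 1991; Dhar, 1999) lives on a finite set $V\subset\mathbb Z^d$, with $z(x)$ grains at site $x$.

- **Driving:** When $z\le1$ everywhere, a grain is added at a uniformly chosen site.
- **Toppling:** A site with $z(x)\ge2$ sends two grains to independently and uniformly chosen neighbours in $\mathbb Z^d$.
- **Dissipation:** Grains sent outside $V$ are lost.

Its stationary law on $\{0,1\}^V$ is denoted by $\pi_V$. A **box** is a product of integer intervals. An **$L$-box** has at most $L$ sites along each side.

Let $X_n$ be simple random walk, $P$ its transition operator and $\tau_V$ its exit time from $V$. Expectations are written $\langle\cdot\rangle$ and the maximum norm $\|\cdot\|$. Define

$$G_Vf(x)=\Big\langle\sum_{n<\tau_V}f(X_n)\Big\rangle_x,\qquad H_Vf(x)=\langle f(X_{\tau_V})\rangle_x .$$

For $x\in V$, let $e_V(x)$ be the number of neighbours of $x$ outside $V$. The kernel $G_V(x,y)$ is symmetric. For an $L$-box $V$ and $Q\subset V$, the following facts are standard:

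$$G_V1\le CL^2,\qquad G_V(x,y)\le CL,\qquad G_Qe_Q=2d\ \text{ on }Q,\tag{1}$$

$$G_Vf=G_Qf+H_QG_Vf.\tag{2}$$

Constants $C$ and $c>0$ may change from line to line. They never depend on $L$ or on the box.

### 1.2 Results

An event holds **with overwhelming probability** (w.o.p.) if, for some $c>0$ and all large $L$, it fails with probability at most $\exp(-L^c)$, uniformly in the boxes and loads under consideration. The notation $Y\prec L^\beta$ means that $|Y|\le L^{\beta+\varepsilon}$ w.o.p. for every $\varepsilon>0$. Union bounds over polynomially many such events are used without comment.

**Theorem 1.** *Fix $d\ge1$ and $0<\varepsilon<1/2$. There are $C,c>0$ such that, for all large $L$, the algorithm of Sec. 3.2 takes at most $CL^{d+3/2+\varepsilon}$ operations and returns a configuration on $V=\{1,\dots,L\}^d$ whose law is within $\exp(-L^c)$ of $\pi_V$ in total variation.*

An operation is an arithmetic step, a memory access or a uniform random draw on $O(\log L)$ bits. The theorem rests on a property of the stationary state.

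**Theorem 2.** *For each $d$ there is a density $\rho\in[0,1]$ such that, for $L$-boxes $V$ and $z\sim\pi_V$,*

$$\|G_V(z-\rho)\|\prec L^{3/2}.$$

**Corollary 3.** *Let $V$ be an $L$-box and $z\sim\pi_V$.*

*(a) From $z$, a configuration $z'$ can be produced in $O(L^{d+3/2+\varepsilon})$ operations such that the law of $(z,z')$ is within $\exp(-L^c)$ of $\pi_V\otimes\pi_V$.*

*(b) The avalanche triggered in $z$ by a grain added at any given site has size $s\prec L^{d+3/2}$.*

### 1.3 Instruction stacks

It is convenient to move grains one at a time, as in Rolla and Sidoravicius (2012). An **environment** $\omega$ gives each site $x$ a uniform bit $\theta(x)$ and an infinite stack of uniformly chosen neighbours, all independent. Let $n_{xy}(j)$ count the occurrences of $y$ among the first $j$ entries at $x$.

A **load** $\eta$ and an **odometer** $u$ are non-negative integer functions on $V$, extended by zero. After $u(x)$ moves from every site $x$, the heights are

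$$z^u(x)=\eta(x)-u(x)+\sum_{y\in V}n_{yx}(u(y)).\tag{3}$$

The odometer is **stabilising** if $u\equiv\theta \pmod 2$ and $z^u\le1$ on $V$. Such odometers exist almost surely: by the law of large numbers, $2\lfloor kG_V1\rfloor+\theta$ is one for large $k$.

A move from $x$ is **legal** if the height there is at least $2$, or if the number of moves made from $x$ differs from $\theta(x)$ modulo $2$. Once all parities are correct, an ordinary toppling is a pair of legal moves. If $\eta\ge1$, legal moves never create a negative height.

Legal moves cannot overtake a stabilising $u$. The first site to do so would have the correct parity and a height of at most $z^u(x)\le1$. Every legal relaxation therefore ends at the least stabilising odometer, denoted by $u(V,\eta)$ or $u(V,\eta;\omega)$. This is the **least action principle** (Fey et al., 2010). It has two consequences.

- **Monotonicity:** $u(V,\eta)$ is non-decreasing in $\eta$.
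- **Restriction:** On $Q\subset V$, the odometer $u=u(V,\eta)$ equals $u(Q,\eta+\iota)$, where $\iota(x)=\sum_{y\in V\setminus Q}n_{yx}(u(y))$ is the **inflow** into $Q$.

For the second, $u$ is stabilising on $Q$, so $u(Q,\eta+\iota)\le u$. Substituting this odometer for $u$ on $Q$ gives a stabilising odometer on $V$, which forces equality.

The next lemma is a form of the device of Levine and Liang (2021) and Campailla and Forien (2026), in which surplus grains are walked away first. Let $\mu$ be a load on $U\subset V$. Independently of $\omega$, let its grains perform random walks, one after the other, until they leave $U$. Let $N(x)$ be the number of steps taken from $x$, and $\mu'$ the load deposited on $V\setminus U$. Form $\omega^+$ by putting these steps in front of the stacks of $\omega$ and replacing $\theta$ by $\theta+N$ modulo $2$.

**Lemma 4 (insertion).** *The environment $\omega^+$ has the law of $\omega$ and agrees with it off $U$. If $u^+=u(V,\eta+\mu;\omega^+)\ge N$, then*

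$$u^+=N+u(V,\eta+\mu';\omega),$$

*and the two relaxations end in the same configuration. The condition $u^+\ge N$ always holds if $\eta\ge1$.*

*Proof.* Grains that follow independent stacks perform random walks and leave independent, unused stacks behind. The bits $\theta+N$ are uniform and independent of the walks and stacks. This gives the law of $\omega^+$.

By Eq. (3), $v$ is stabilising for $(\eta+\mu',\omega)$ exactly when $N+v$ is stabilising for $(\eta+\mu,\omega^+)$, and the heights agree. The identity follows by least action. If $\eta\ge1$, every step of the walks is legal, so $u^+\ge N$. ∎

Campailla and Forien (2026) proved that the load $\eta\equiv1$, with independent uniform parities, relaxes to a configuration of law $\pi_V$. Lemma 4 with $U=V$ extends this:

$$\text{every fixed load }\eta\ge1\text{ relaxes to a configuration of law }\pi_V.\tag{4}$$

## 2 Scaling of the stationary state

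Let $\mathrm S(\beta)$ be the statement that, for some $\rho\in[0,1]$, $\|G_V(z-\rho)\|\prec L^\beta$ for $L$-boxes $V$ and $z\sim\pi_V$. By Eq. (1), $\mathrm S(2)$ holds.

**Proposition 5.** *For $3/2<\beta\le2$, $\mathrm S(\beta)$ implies $\mathrm S(\beta')$ with $\beta'=3-9/(4\beta)$, and with a density $\rho$ that does not depend on $\beta$.*

Iterating from $\beta_0=2$ gives $\beta_j=\frac32\,\frac{j+4}{j+3}\to\frac32$. For any given $\varepsilon$, finitely many iterations therefore prove Theorem 2.

The proof of the proposition reveals the environment slab by slab. Resampling one slab can be compensated by a little extra driving from the boundary, which bounds the increments of a martingale. Such martingales were used in first-passage percolation by Kesten (1993) and in homogenisation by Armstrong et al. (2014). Lemma 4 plays the rôle of the statistical tilt symmetry of driven interfaces (Narayan and Fisher, 1993).

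### 2.1 Noise

Let $\xi$ be the maximum of $|n_{xy}(j)-j/2d|$ over $x\in V$, neighbours $y$ and $j\le L^2\log L$. Hoeffding's inequality gives $\xi\prec L$.

A load is **moderate** if $G_V\eta\le KL^2$ for a constant $K$. It remains moderate on every subset of $V$.

**Lemma 6.** *Let $\eta$ be a fixed moderate load on an $L$-box $V$. Consider a procedure that terminates almost surely, keeps heights non-negative, and selects each move using only $\theta$ and the instructions already read. Its odometer $u$ and final configuration $z$ satisfy*

$$\|u-G_V(\eta-z)\|\le L^{3/2+\varepsilon}$$

*with probability at least $1-\exp(-L^\varepsilon)$, for $0<\varepsilon<1/2$ and $L$ large. In particular, $u\le CL^2$ w.o.p.*

*Proof.* Fix $o\in V$ and let $g=G_V(o,\cdot)$. After $t$ moves, set

$$M_t=u_t(o)+\sum_xg(x)\big(z_t(x)-\eta(x)\big).$$

A move from $x$ to $Y$ changes $M$ by $g(Y)-Pg(x)$. Thus $M$ is a martingale with increments at most $CL$. The conditional variance of such a move is at most

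$$\Gamma(x)=\frac1{2d}\sum_{y\sim x}(g(y)-g(x))^2,\qquad\text{where}\quad\sum_{x\in V}\Gamma(x)\le2g(o)\le CL .$$

Stop when some site has made $\lceil(K+1)L^2\rceil$ moves. Until then, the conditional variances sum to at most $CL^3$.

Freedman's (1975) inequality bounds the probability of $\max_t|M_t|\ge\lambda$ by $2\exp(-\lambda^2/(2\sigma^2+2B\lambda))$, when the increments are at most $B$ and the conditional variances sum to at most $\sigma^2$. Apply it with $\lambda=L^{3/2+\varepsilon}$ for all $o$. On the resulting event, $u_t\le KL^2+L^{3/2+\varepsilon}$, so the procedure is never stopped. ∎

The following **bracketing** argument is used twice. Let $\Lambda\subset V$, and let $f\ge0$ be a function on the outer boundary $\partial\Lambda$. Put

$$\iota_f(x)=\frac1{2d}\sum_{y\sim x,\,y\notin\Lambda}f(y),$$

so that $G_\Lambda\iota_f=H_\Lambda f$ on $\Lambda$. For $E\ge1$, let $\iota^\pm$ be $\iota_f\pm2Ee_\Lambda$, rounded outwards and cut off at zero. These loads depend only on $\Lambda$, $f$ and $E$.

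Suppose that $u=u(V,\eta)\le L^2\log L$, that $|u-f|\le E$ on $\partial\Lambda$, and that $\xi\le E$. Then the inflow into $\Lambda$ lies between $\iota^-$ and $\iota^+$. Restriction, monotonicity and Eq. (1) give, on $\Lambda$,

$$u(\Lambda,\eta+\iota^-)\le u\le u(\Lambda,\eta+\iota^+),\qquad|G_\Lambda\iota^\pm-H_\Lambda f|\le6dE.\tag{5}$$

### 2.2 Small boxes

For the rest of this section assume $\mathrm S(\beta)$, and set

$$m=\lceil L^{3/(2\beta)}\rceil,\qquad w(Q,\eta)=u(Q,\eta)-G_Q(\eta-\rho).$$

Since $m^\beta\le CL^{3/2}$, Eq. (4), Lemma 6 and $\mathrm S(\beta)$ give

$$\Pr\big(\|w(Q,\eta)\|>L^{3/2+\varepsilon}\big)\le\exp(-L^{c_0})\tag{6}$$

for large $L$, every $3m$-box $Q$ and every *fixed* moderate load $\eta\ge1$. The exponent $c_0>0$ depends on $\varepsilon$, but not on $K$.

Inside a larger system, the inflow into $Q$ depends on the environment in $Q$, so Eq. (6) does not apply directly. In one dimension a union bound over inflows suffices (Johnson et al., 2026). In higher dimensions there are too many inflows, and the bound has to be extended scale by scale.

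Two observations are needed. Firstly, let $Q'\subset Q$, let $u(Q,\eta)\le L^2\log L$, and let $\iota$ be the inflow into $Q'$. Then $|G_{Q'}\iota-H_{Q'}u(Q,\eta)|\le2d\xi$ on $Q'$. By restriction and Eq. (2),

$$\big|w(Q,\eta)-H_{Q'}w(Q,\eta)-w(Q',\eta+\iota)\big|\le2d\xi\quad\text{on }Q'.\tag{7}$$

Secondly, for $x$ in a box $Q$, let $Q_x$ be the largest cube in $Q$ centred at $x$. A walk from $x$ leaves $Q_x$ through each face with probability $1/2d$, and at least one face leads out of $Q$. Any $f$ vanishing outside $Q$ therefore satisfies

$$|f(x)|\le|f(x)-H_{Q_x}f(x)|+\Big(1-\frac1{2d}\Big)\|f\|.\tag{8}$$

**Lemma 7.** *Let $\eta\ge1$ be a fixed moderate load on an $L$-box $V$, and let $K$ be a constant. Then*

$$\max_{Q,\iota}\|w(Q,\eta+\iota)\|\prec L^{3/2},$$

*where the maximum runs over all boxes $Q\subset V$ with at least one side at most $3m$, and all loads $\iota\le KL^2e_Q$.*

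*Proof.* By monotonicity and Lemma 6 applied to the largest $\iota$, all these odometers are at most $CL^2$ w.o.p. The load they induce on a sub-box $Q'$ is therefore again of the form $\eta+\iota'$, with $\iota'\le CL^2e_{Q'}$.

Fix a small $\varepsilon$. Write $E=L^{3/2+\varepsilon}$ and $\delta=\min(1/8,c_0/4d)$. Say that *the bound holds at scale $r$* if, for every $K$, there is a $C$ such that w.o.p. the maximum over $r$-boxes is at most $CE$.

*Initial scale.* Eq. (3), with final heights in $\{0,1\}$, gives $|(1-P)w|\le1+2d\xi$ on $Q$. Hence $\|w\|\le Cr^2(1+\xi)$ on $r$-boxes, and the bound holds at scale $L^{1/4}$.

*Induction.* Suppose the bound holds at scale $r$, with $L^{1/4}\le r\le3m$. Let $Q$ have sides at most $\min(rL^\delta,3m)$, and write $u$ and $w$ for $u(Q,\eta+\iota)$ and $w(Q,\eta+\iota)$. All the following statements hold w.o.p., simultaneously for all $\iota$.

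Let $Q^\circ$ be the set of $x$ for which $Q_x$ has side greater than $r$. It is a box or empty. By Eqs. (7) and (8),

$$|w(x)|\le CE+\Big(1-\frac1{2d}\Big)\|w\|\qquad\text{for }x\in Q\setminus Q^\circ.\tag{9}$$

Cover $\partial Q^\circ$ by at most $CL^{d\delta}$ cubes of radius $r/8$ centred on it. Let $F$ be the concentric enlargement of one of them to radius $r/4$. Then $F\subset Q$ and $\iota=0$ on $F$. The bound at scale $r$ gives

$$u=G_F(\eta-\rho)+H_Fu+O(E)\quad\text{on }F.$$

The first term is deterministic. The second is harmonic in $F$ and bounded by $CL^2$. By Lemma A in the Appendix, there is thus a deterministic list of at most $\exp(CL^{2d\delta}\log L)$ functions $f:\partial Q^\circ\to[0,CL^2]$, one of which is within $CE$ of $u$ on $\partial Q^\circ$.

Each $f$ determines two bracketing loads $\iota^\pm$ on $Q^\circ$, with tolerance $CE$. Since $2d\delta\le c_0/2$, a union bound in Eq. (6) shows that $\|w(Q^\circ,\eta+\iota^\pm)\|\le E$ for the entire list. Eq. (5) now gives

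$$u=G_{Q^\circ}(\eta-\rho)+H_{Q^\circ}u+O(E)\quad\text{on }Q^\circ,$$

that is, $|w-H_{Q^\circ}w|\le CE$ there. Because $H_{Q^\circ}w$ averages values covered by Eq. (9), that inequality extends to all of $Q$ with a larger $C$. Hence $\|w\|\le CE$.

After at most $1+1/\delta$ steps, the bound holds at scale $3m$. Finally, if $Q$ has just one side at most $3m$, every $Q_x$ is a $3m$-box, and Eqs. (7) and (8) give $\|w\|\le CE$. ∎

### 2.3 Slabs

Let $V$ be an $L$-box whose first coordinate starts at $1$. Divide it into slabs

$$\Sigma_k=\{x\in V:(k-1)m<x_1\le km\},\qquad k=1,\dots,n,\quad n\le2L/m.$$

Consider the boundary-driven loads $\eta_b=1+be_V$. Fix $0<\varepsilon<1/16$ and put

$$a=\lceil L^{5/2+\varepsilon}/m\rceil .$$

Since $m\ge L^{3/4}$, $a=o(L^2)$.

For given $k$, let $\omega'$ be $\omega$ with the environment in $\Sigma_k$ resampled. Let $\omega^+$ arise from $\omega$ by insertion, with $U=\{x\in V:x_1>km\}$ and $\mu=ae_V$ restricted to $U$. The inserted walks are independent of $(\omega,\omega')$.

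**Lemma 8.** *For every constant $K$, w.o.p.,*

$$u(V,\eta_{b+a};\omega^+)\ge u(V,\eta_b;\omega')\qquad\text{for all integers }0\le b\le KL^2.$$

*Proof.* Let $A$ consist of the grains of $ae_V$ on $V\setminus U$, together with those deposited by the walks. By Lemma 4, the left-hand side is at least $u=u(V,\eta_b+A;\omega)$. Let $B=\Sigma_{k-1}\cup\Sigma_k\cup\Sigma_{k+1}$, where missing slabs are empty.

*The deposit.* Let $h(x)$ be the probability that $X_{\tau_U}\notin V$ for a walk from $x$. Thus $h=0$ on $V\setminus U$ and $h=1$ outside $V$. By the symmetry of the Green function and Eq. (2),

$$G_V\langle A\rangle=aG_Ve_V-aG_Ue_V=2da(1-h).$$

Applying Eq. (2) once more gives $G_B\langle A\rangle=2da\,H_Bh$ on $\Sigma_k$.

Optional stopping for the first coordinate gives $h(y)\ge(y_1-km)/(L+1)$ on $U$. From $\Sigma_k$, the first coordinate reaches $(k+1)m+1$ before $(k-2)m$ with probability at least $1/3$. In that case, the walk leaves $B$ at a site with $h\ge m/(L+1)$. Therefore $G_B\langle A\rangle\ge\frac12L^{3/2+\varepsilon}$ on $\Sigma_k$.

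Both $G_BA(x)$ and $G_VA(x)$ are sums of independent terms in $[0,CL]$. By Chernoff's bounds, w.o.p. $A$ is moderate and

$$G_BA\ge\tfrac14L^{3/2+\varepsilon}\quad\text{on }\Sigma_k.\tag{10}$$

Condition on such an $A$. This does not affect the law of $(\omega,\omega')$.

*The comparison.* Let $\iota$ be the inflow into $B$ under $u$. By Lemma 6, $\iota\le CL^2e_B$ w.o.p. On $B$, compare

$$u=u(B,\eta_b+A+\iota;\omega)\qquad\text{with}\qquad v=u(B,\eta_b+\iota;\omega').$$

Lemma 7 applies to both, because it is uniform in $\iota$. It gives $\|u-v-G_BA\|\prec L^{3/2}$ on $B$. By Eq. (10), $u-v\ge L^{3/2}$ on $\Sigma_k$ w.o.p.

Since $\xi\prec L$ in both environments, each site of $\Sigma_k$ sends each neighbour no more grains under $(v,\omega')$ than under $(u,\omega)$. On $B\setminus\Sigma_k$ the environments agree, so restriction and monotonicity give $v\le u$ there too.

Now take the odometer equal to $v$ on $B$ and to $u$ elsewhere. It is stabilising for $(\eta_b,\omega')$. On $B$ this holds by the definition of $v$. Off $B$, parities and outflow are those of $u$, while load and inflow are no larger. Least action gives $u(V,\eta_b;\omega')\le u$. ∎

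### 2.4 Fluctuations

Fix $o\in V$ and let $Y(b)=u(V,\eta_b)(o)$, which is non-decreasing in $b$. By Lemma 6 and Eq. (4), for $b\le CL^2$,

$$Y(b)-2db-G_V(1-z_b)(o)\prec L^{3/2},\qquad z_b\sim\pi_V.\tag{11}$$

Put $T=\lceil\|G_V1\|\rceil+L^2$ and

$$\Psi=\min\big(T,\ \min\{b\ge0:Y(b)\ge T\}\big).$$

By Eq. (11), $L^2/4d\le\Psi\le2T/3$ w.o.p.

Let $\mathcal F_k$ be generated by $\omega$ on $\Sigma_1\cup\dots\cup\Sigma_k$, and let $M_k=\langle\Psi\mid\mathcal F_k\rangle$. Lemma 8 shows that $\Psi(\omega^+)\le\Psi(\omega')+a$ w.o.p. Insertion leaves the first $k$ slabs untouched and preserves the law of the others. Hence

$$\langle\Psi(\omega^+)\mid\mathcal F_k\rangle=M_k,\qquad\langle\Psi(\omega')\mid\mathcal F_k\rangle=M_{k-1}.$$

Exchanging $\omega$ and $\omega'$ gives $\Psi(\omega'^+)\le\Psi(\omega)+a$ w.o.p., where the conditional expectations are $M_{k-1}$ and $M_k$ respectively. Consequently

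$$\big\langle(|M_k-M_{k-1}|-a)_+\big\rangle\le2T\exp(-L^c).$$

Clip each increment to $[-a,a]$ and subtract its conditional mean. The new martingale has increments at most $2a$. By Markov's inequality, its final value differs from $\Psi-\langle\Psi\rangle$ by at most $1$ w.o.p. Azuma's inequality gives, w.o.p.,

$$|\Psi-\langle\Psi\rangle|\le a\sqrt n\,L^\varepsilon\le CL^{3+2\varepsilon}m^{-3/2}\le CL^{\beta'+2\varepsilon}.$$

This is $o(L^2)$, because $\beta'\le15/8$. There are therefore deterministic integers $0\le b_-<b_+\le T$, at most $CL^{\beta'+2\varepsilon}$ apart, with $Y(b_-)<T\le Y(b_+)$ w.o.p.

Both $z_{b_-}$ and $z_{b_+}$ have law $\pi_V$. By Eq. (11), $G_V(1-z)(o)$ is thus confined w.o.p. to a deterministic interval of length $CL^{\beta'+2\varepsilon}$. As it is bounded by $CL^2$, its mean lies within $1$ of that interval. Writing $\rho_V(x)=\langle z(x)\rangle$,

$$\|G_V(z-\rho_V)\|\prec L^{\beta'}.\tag{12}$$

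### 2.5 Averages

It remains to replace the profile $\rho_V$ by a constant. Let $\Lambda\subset V$ be $L$-boxes and put $E=L^{\beta'+\varepsilon}$.

By Lemma 6 and Eq. (12), $u(V,1)$ is w.o.p. within $E$ of $f=G_V(1-\rho_V)$. Apply Eq. (5) with this $f$, and then Lemma 6 and Eqs. (4) and (12) to the two fixed loads $1+\iota^\pm$ on $\Lambda$. This gives

$$f=G_\Lambda(1-\rho_\Lambda)+H_\Lambda f+O(E)\quad\text{on }\Lambda.$$

Comparison with Eq. (2) yields the deterministic bound

$$\|G_\Lambda(\rho_V-\rho_\Lambda)\|\le CL^{\beta'+\varepsilon}.\tag{13}$$

Let $\Lambda_r=\{-r,\dots,r\}^d$ and $g_r=G_{\Lambda_r}(0,\cdot)$. The mean exit time $t_r=\sum_xg_r(x)$ is of order $(r+1)^2$. Put $\bar\rho_r=t_r^{-1}\sum_xg_r(x)\rho_{\Lambda_r}(x)$. By translation invariance, Eq. (13) implies

$$|(g_r*\rho_V)(x)-\bar\rho_rt_r|\le CL^{\beta'+\varepsilon}\qquad\text{whenever }x+\Lambda_r\subset V.\tag{14}$$

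Take $1\le r\le r'\le2r$ and $V=\Lambda_{r+r'}$. Evaluating $(g_r*g_{r'}*\rho_V)(0)$ in both orders gives

$$|\bar\rho_r-\bar\rho_{r'}|\,t_rt_{r'}\le Cr^{\beta'+\varepsilon}(t_r+t_{r'}),$$

so that $|\bar\rho_r-\bar\rho_{r'}|\le Cr^{\beta'-2+\varepsilon}$. Summing over dyadic scales, $\bar\rho_r$ converges. Its limit, from now on called $\rho$, is defined without reference to $\beta$, and

$$|\bar\rho_r-\rho|\,t_r\le C(r+1)^{\beta'+\varepsilon}.$$

For any $L$-box $V$, let $\phi=G_V(\rho_V-\rho)$. By Eqs. (2) and (14), $|\phi(x)-H_{V_x}\phi(x)|\le CL^{\beta'+\varepsilon}$ for every $x\in V$. Eq. (8) then gives $\|\phi\|\le CL^{\beta'+\varepsilon}$. Together with Eq. (12), this proves Proposition 5 and hence Theorem 2. ∎

## 3 Algorithms

### 3.1 Flushing

Fix $0<\varepsilon<1/2$. A **flush** of a configuration on an $L$-box $V$ has three steps.

- **Pouring:** Add $b=\lceil L^{3/2+\varepsilon}\rceil$ grains through every boundary edge, that is, add $be_V$. This is $b$ times the load used in Dhar's (1990) burning test.
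- **Shaking:** Every site, independently with probability $1/2$, passes one grain to a random neighbour. An empty site may go into debt, $z(x)=-1$.
- **Relaxation:** Topple by the usual rule until $z\le1$ everywhere.

In C, with signed heights and a padded lattice, the outline is

```c
for (i=0; i<N; i++) z[i] += b*open_edges[i];
for (i=0; i<N; i++)
  if (RANDOM_BIT) { z[i]--; z[random_neighbour(i)]++; }
for (i=0; i<N; i++) if (z[i]>1) PUSH(i);
relax(); /* ordinary Manna topplings, using a stack */
```

Shaking performs the legal moves required by $\theta$. A flush of $\eta$ therefore has odometer $u(V,\eta+be_V)$. Each move takes $O(1)$ operations.

**Lemma 9.** *Let $\eta\in\{0,1\}^V$ be fixed, with $\|G_V(\eta-\rho)\|\le b$. The flush of $\eta$ can be coupled to $z\sim\pi_V$ so that, w.o.p., it ends in $z$ after at most $(2d+2)b|V|$ moves.*

*Proof.* Use insertion with $U=V$ and $\mu\equiv1$, so that $\mu'=0$. Let $u^+=u(V,\eta+be_V+1;\omega^+)$. By Eq. (4), its final configuration $z$ has law $\pi_V$.

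Apply Lemma 6 to this relaxation, and also to the procedure that walks the grains of $\mu$ out of $V$. Up to errors $\prec L^{3/2}$, $u^+$ equals $2db+G_V(\eta+1-z)$ and $N$ equals $G_V1$. By Theorem 2, on $V$,

$$\|u^+-N-2db-G_V(\eta-\rho)\|\prec L^{3/2}.$$

Hence $0\le u^+-N\le(2d+2)b$ w.o.p. By Lemma 4, the flush then has odometer $u^+-N$ and ends in $z$. ∎

*Proof of Corollary 3.* By Theorem 2, a stationary configuration satisfies the hypothesis of Lemma 9 w.o.p. Flush it with fresh random numbers, stopping if the stated number of moves is exceeded. Since the lemma is uniform in $\eta$, this proves (a).

For (b), relax the load $1$, add a grain at $x$ and continue with the unused instructions. This is a stationary avalanche, with odometer $u(V,1+\mathbf 1_x)-u(V,1)$. By Lemma 6, Theorem 2 and $G_V(\cdot,x)\le CL$, this odometer is $\prec L^{3/2}$ at every site. ∎

### 3.2 Finding the density

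Lemma 9 needs a starting configuration of nearly the right density. That density can be read off a system of half the size. Let $J=\lfloor\frac12\log_2L\rfloor$ and $L_j=\lceil L/2^j\rceil$.

- **Initialisation:** On the cube of side $L_J$, put one grain on each site, shake and relax.

Then, for $j=J-1,\dots,0$:

- **Estimation:** From the current configuration $z$, on the cube of side $\ell=L_{j+1}$, compute
$$\hat\rho=\frac{\sum_x\varphi(x)z(x)}{\sum_x\varphi(x)},\qquad\varphi(x)=\prod_{i=1}^dx_i(\ell+1-x_i).$$
- **Filling:** Occupy the sites of an empty cube of side $L_j$ independently with probability $\hat\rho$.
- **Flushing:** Flush it with $b=\lceil L_j^{3/2+\varepsilon}\rceil$.

The run is stopped, with arbitrary output, if it exceeds $CL^{d+3/2+\varepsilon}$ operations.

*Proof of Theorem 1.* By Eq. (4), the initialisation is exact. By Lemma 6, it takes w.o.p. at most $CL_J^{d+2}\le CL^{d/2+1}$ moves.

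Suppose a stage receives an exactly stationary $z$ on $Q=\{1,\dots,\ell\}^d$. The weight $\varphi$ vanishes on $\partial Q$, so $\varphi=G_Q\psi$ on $Q$, with

$$\psi=(1-P)\varphi=\frac1d\sum_i\prod_{k\ne i}x_k(\ell+1-x_k)\ge0.$$

Direct summation gives $\sum\psi/\sum\varphi=6/((\ell+1)(\ell+2))$. By the symmetry of $G_Q$ and Theorem 2,

$$|\hat\rho-\rho|\le6\ell^{-2}\|G_Q(z-\rho)\|\prec\ell^{-1/2}.$$

On the new cube $V$, the filling $\eta$ satisfies

$$G_V(\eta-\rho)=G_V(\eta-\hat\rho)+(\hat\rho-\rho)G_V1.$$

The second term is $\prec L_j^{3/2}$ by Eq. (1). So is the first, by Hoeffding's inequality, because $\sum_yG_V(x,y)^2\le CL_j^3$. Lemma 9 therefore applies w.o.p. The stage ends in a stationary sample after $O(L_j^{d+3/2+\varepsilon})$ operations, except with probability at most $\exp(-L_j^c)$.

These errors add over $O(\log L)$ stages, all of side at least $L^{1/2}$. Their sum is at most $\exp(-L^c)$ with a smaller $c$. The costs form a geometric sum of order $L^{d+3/2+\varepsilon}$. ∎

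## 4 Summary and conclusion

The stationary state of the Abelian Manna Model can be prepared in $O(L^{d+3/2+\varepsilon})$ operations in every dimension, with an error that decays faster than any power of $L$. A flush between two chunks of a simulation makes them independent to the same accuracy. The flush only prepares configurations, so the cost of the avalanches measured afterwards is unchanged. The bounds are asymptotic, and no numerical test is reported here.

Under the simple scaling ansatz, avalanches of size of order $L^D$ have a probability that is only polynomially small. Corollary 3(b) then implies $D\le d+3/2$, and the relation $D(2-\tau)=2$ gives $\tau\le2-4/(2d+3)$. In one dimension this means $D\le5/2$ and $\tau\le6/5$, compared with the measured values $2.253(14)$ and $1.112(6)$ (Huynh et al., 2011).

The exponent $3/2$ is not expected to be optimal. Whether equilibration is possible at the cost $L^{D+o(1)}$ of a single system-spanning avalanche remains open.

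## Appendix: Counting harmonic functions

**Lemma A.** *Fix $K$ and $0<\delta\le1/8$, and let $L^{1/4}\le r\le3L$ with $L$ large. There is a list of at most $\exp(CL^{d\delta}\log L)$ functions on the cube of radius $r/8$ with the following property. Every $h$ that is harmonic and bounded by $KL^2$ on the concentric cube of radius $r/4$ is, on the smaller cube, within $2$ of a member of the list.*

*Proof.* A function harmonic in a ball of radius $n$ has first differences at the centre of at most $C/n$ times its maximum (Lawler and Limic, 2010, Theorem 6.3.8). Differences of harmonic functions are harmonic. With $p=\lceil3/\delta\rceil$, iteration bounds the differences of $h$ of order $k\le p$ by $CL^2r^{-k}$ on the cube of radius $r/6$.

Divide the smaller cube into at most $CL^{d\delta}$ boxes of side at most $\ell=rL^{-\delta}$. On a box with lowest corner $y$, take the Newton polynomial

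$$\sum_{|\alpha|<p}\nabla^\alpha h(y)\prod_i\binom{x_i-y_i}{\alpha_i}.$$

The remainder has vanishing differences of order less than $p$ at $y$, and its differences of order $p$ are those of $h$. Summing $p$ times along monotone lattice paths bounds it by

$$C(d\ell)^pL^2r^{-p}\le CL^{2-p\delta}\le1.$$

The coefficients are at most $CL^2$ in size. Rounding them to multiples of $L^{-p-1}$ adds an error of at most $1$ and leaves at most $L^C$ polynomials per box. Multiplying over the boxes gives the claim. ∎

## References

- Armstrong, S. N., Cardaliaguet, P., Souganidis, P. E. (2014). Error estimates and convergence rates for the stochastic homogenization of Hamilton–Jacobi equations. *J. Amer. Math. Soc.* 27, 479.
- Campailla, C., Forien, N. (2026). Stochastic Sandpile Model: exact sampling and complete graph. *Electron. J. Probab.*; arXiv:2507.01572.
- Campailla, C., Kaiser, R., Sava-Huss, E., Überbacher, J. (2026). Stochastic sandpile on $\mathbb Z$ mixes in linear time. arXiv:2612.07571.
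- Dhar, D. (1990). Self-organized critical state of sandpile automaton models. *Phys. Rev. Lett.* 64, 1613.
- Dhar, D. (1999). Some results and a conjecture for Manna's stochastic sandpile model. *Physica A* 270, 69.
- Fey, A., Levine, L., Peres, Y. (2010). Growth rates and explosions in sandpiles. *J. Stat. Phys.* 138, 143.
- Freedman, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* 3, 100.
- Friedrich, T., Levine, L. (2013). Fast simulation of large-scale growth models. *Random Struct. Algorithms* 42, 185.
- Grassberger, P., Dhar, D., Mohanty, P. K. (2016). Oslo model, hyperuniformity, and the quenched Edwards–Wilkinson model. *Phys. Rev. E* 94, 042314.
- Huynh, H. N., Pruessner, G., Chew, L. Y. (2011). The Abelian Manna model on various lattices in one and two dimensions. *J. Stat. Mech.*, P09024.
- Johnson, T., Junge, M., Meisel, J. (2026). Stationary activated random walk: regularity, heavy tails, and remixing. arXiv:2609.31843.
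- Kesten, H. (1993). On the speed of convergence in first-passage percolation. *Ann. Appl. Probab.* 3, 296.
- Lawler, G. F., Limic, V. (2010). *Random Walk: A Modern Introduction.* Cambridge University Press.
- Levine, L., Liang, F. (2021). Exact sampling and fast mixing of Activated Random Walk. arXiv:2110.14008.
- Manna, S. S. (1991). Two-state model of self-organized criticality. *J. Phys. A* 24, L363.
- Narayan, O., Fisher, D. S. (1993). Threshold critical dynamics of driven interfaces in random media. *Phys. Rev. B* 48, 7030.
- Pruessner, G. (2013). SOC computer simulations. arXiv:1301.2918.
- Rolla, L. T., Sidoravicius, V. (2012). Absorbing-state phase transition for driven-dissipative stochastic dynamics on $\mathbb Z$. *Invent. Math.* 188, 127.
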